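\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{{\bf Pr}}
\newcommand{\ex}{{\bf E}}
\newcommand{\eps}{\epsilon}

\title{The success probability of k-means++:\\ a tight lower bound instance on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The k-means++ seeding algorithm chooses $k$ centers from a dataset by the following rule:
\begin{quote}
Start with a uniformly random point. Then add points one at a time, each with probability proportional to its squared distance from the centers chosen so far.
\end{quote}
Its worst-case expected approximation ratio is now known to be $2\ln k+O(1)$. Since the algorithm can be repeated, one also wants to know how likely a single run is to do better. Brunsch and R\"oglin~\cite{br13} gave high dimensional datasets on which the ratio $\delta\ln k$ is achieved with probability at most $\exp(-k^{1-3\delta/2-o(1)})$. Bhattacharya, Jaiswal and Ailon~\cite{bja} obtained the exponent $1-120\delta-o(1)$ in the plane. We show that for every $\delta\in(0,2)$ the worst-case probability is
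\[
\exp\left(-\Big(\frac{8}{e\delta^2}+o(1)\Big)\frac{k^{1-\delta/2}}{\ln^2k}\right).
\]
A one dimensional dataset attains this bound, and no dataset in any dimension is worse. We also show that the best ratio that can be guaranteed with probability $1/poly(k)$ is $2\ln k-6\ln\ln k+O(1)$.
\end{abstract}

\section{Introduction}

We study the following clustering problem.
\begin{quote}
{\bf (k-means problem)}: The input is a finite multiset $X\subset\mathbb R^d$ and an integer $k$. For a set $C$ of centers let $D(x,C)=\min_{c\in C}\|x-c\|^2$, and for $Y\subseteq X$ let $\Phi_C(Y)=\sum_{x\in Y}D(x,C)$. The task is to minimize the potential $\Phi_C(X)$ over all $C\subset\mathbb R^d$ of size $k$.
\end{quote}
We write $\Phi^*$ for the minimum and always assume $\Phi^*>0$. Local search heuristics for this problem are usually started from centers found by the procedure of Arthur and Vassilvitskii~\cite{av07}.
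\begin{quote}
{\bf (k-means++ seeding)}: Let $C$ consist of one uniformly random point of $X$. While $|C|<k$, add a point $x\in X$ to $C$, chosen with probability $D(x,C)/\Phi_C(X)$.
\end{quote}
A run is an {\em $\alpha$-approximation} if it ends with $\Phi_C(X)\le\alpha\Phi^*$. The probability of this event determines how many independent runs are needed to reach the ratio $\alpha$. This paper is about its worst-case value.

\subsection{Related work}
Arthur and Vassilvitskii~\cite{av07} placed the worst-case expected ratio between about $2\ln k$ and $8(\ln k+2)$. Makarychev, Reddy and Shan~\cite{mrs20} reduced the constant $8$ to $5$. Kaplan and Naori~\cite{kn26} reduced it to about $2.618$ and also treated oversampling. Reddy~\cite{r26} found the exact value, which is $2+2\sum_{j<k}1/j$ for $k\ge19$. Through Markov's inequality these results bound the success probability when $\alpha$ exceeds the expected ratio, but they give nothing below it.

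For smaller $\alpha$, Brunsch and R\"oglin~\cite{br13} constructed instances, of dimension growing with $k$, on which a $(\delta\ln k)$-approximation has probability at most $\exp(-k^{1-3\delta/2-o(1)})$ for $\delta<2/3$. They asked what happens in low dimension. Following a first planar example of Jaiswal, Jain and Yadav~\cite{jjy13}, Bhattacharya, Jaiswal and Ailon~\cite{bja} proved the bound $2^{-k}+\exp(-(k-1)^{1-120\delta-o(1)})$ in the plane for $\delta<1/120$. In the other direction, the arguments of \cite{adk09,jks14} give a constant approximation with probability $2^{-O(k)}$. We know of no earlier result that matches these two kinds of bounds for growing $\alpha$.

\subsection{Main results}
The answer is governed by the quantity
\[
\Lambda=\Lambda(k,\alpha)=\frac8e\cdot\frac{k\,e^{-\alpha/2}}{\alpha^2}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\eps\in(0,1)$ there is an $\alpha_0$ such that the following hold for all $\alpha\ge\alpha_0$.
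\begin{enumerate}
\item[(a)] If $k\ge\alpha^2e^{\alpha/2}$, there is an instance on the real line on which k-means++ gives an $\alpha$-approximation with probability at most $e^{-(1-\eps)\Lambda}$.
\item[(b)] If $k\ge\alpha^{2+\eps}e^{\alpha/2}$, then on every instance, in every dimension, k-means++ gives an $\alpha$-approximation with probability at least $e^{-(1+\eps)\Lambda}$.
\end{enumerate}
\end{theorem}

Let $p_k(\alpha)$ be the infimum over all instances of the probability of an $\alpha$-approximation.

\begin{corollary}\label{cor:main}
The following hold as $k\to\infty$. They also hold if the infimum is restricted to instances on the line.
\begin{enumerate}
\item[(i)] For fixed $\delta\in(0,2)$, $\ \ln(1/p_k(\delta\ln k))=\big(\frac{8}{e\delta^2}+o(1)\big)\,k^{1-\delta/2}/\ln^2k$.
\item[(ii)] For fixed $c>0$, $\ \inf\{\alpha:p_k(\alpha)\ge k^{-c}\}=2\ln k-6\ln\ln k-2\ln(ec/2)+o(1)$.
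\item[(iii)] For fixed $\alpha>2$, $\ \ln(1/p_k(\alpha))=\Theta(k)$.
\end{enumerate}
\end{corollary}

Thus one dimension suffices to improve on both \cite{bja} and \cite{br13}, and neither the range $\delta<2$ nor the exponent $1-\delta/2$ can be improved in any dimension. We do not determine the constant in (iii). Nor do we give matching bounds for $\alpha\ge2\ln k-(4+o(1))\ln\ln k$, where $\Lambda\le(\ln k)^{o(1)}$.

\subsection{Our techniques}
Fix a partition of $X$ into $k$ clusters. A cluster is {\em covered} once a center has been chosen from it, and any further center chosen from it is {\em wasted}. When the algorithm stops, the number of uncovered clusters equals the number of wasted centers.

Part (a) uses the geometrically decreasing weights of \cite{bja} and a Markov chain analysis in the spirit of \cite{br13}. The chain is close to the ones behind the high dimensional examples of \cite{kn26,r26}. It can be realized on the line because few centers are wasted in total. The covered clusters therefore need not withstand repeated sampling, and two points per cluster are enough.

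Part (b) takes most of the work. We run the algorithm in continuous time, as in \cite{mrs20}, and scale so that $\Phi^*=1$. The proof rests on three observations:
\begin{itemize}
\item {\bf Observation 1}: At most about $2t$ centers are wasted by time $t$, with an error of order $\sqrt t$. Slowing the covered clusters by a factor $1-\eta$ reduces this number by about the same factor.
\item {\bf Observation 2}: If $u$ clusters are uncovered at time $t$, their potential is at most about $(u/t)\ln(k/u)$.
\item {\bf Observation 3}: In a run that is going to fail, the finishing time $\tau$ can be predicted early.
\end{itemize}
So we predict $\tau$ and then slow the covered clusters just enough to exclude failure. This changes the probability of a typical run by a factor of about $e^{\eta^2\tau}$, and the largest exponent ever needed is $\Lambda$.

Observation 1 builds on an idea of Reddy~\cite{r26}. A poor first center in a cluster is repaired by a later center near the centroid, and the triangle inequality balances the bias towards poor centers against the speed of repair. We need a version of this argument with additional slack and with exponential tails, and we prove it in full.

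Throughout, $\beta=\alpha/2-1$. Asymptotic notation in the proof of Theorem~\ref{thm:main} refers to $\alpha\to\infty$ with $\eps$ fixed, uniformly in $k$ and in the instance.

\section{The Bad Instance}

Assume $k\ge\alpha^2e^{\alpha/2}$ and put
\[
g=\lceil k/\beta\rceil,\qquad n=k-g-1,\qquad m=\lceil ke^{-\beta-2}\rceil .
\]
Then $m\to\infty$, $m/g=O(\beta e^{-\beta})$ and $m<n$. Choose a rational number $T$ with
\begin{equation}\label{eq:T}
\frac{2\beta}{m+1}<T-\frac2g\le\frac{2\beta}m .
\end{equation}
For a large integer $M$, the instance $X_M\subset\mathbb R$ consists of the following $k$ groups of weighted points:
\begin{itemize}
\item the {\em origin}, with weight $M$;
\item $g$ {\em pairs}, the $j$th having weight $2/g$ at each of $-jM$ and $-jM-1$;
\item $n$ {\em singletons}, the $i$th having weight $TM^{-2i}$ at $M^i$.
\end{itemize}
The weights are rational. Multiplying them by a common denominator turns them into multiplicities, and this changes neither the algorithm nor its ratio.

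We only need an upper bound on the optimal potential.

\begin{lemma}\label{lem:opt}
$0<\Phi^*\le1$.
\end{lemma}
\begin{proof}
There are more than $k$ locations, so $\Phi^*>0$. With a center at the centroid of every group, each pair has potential $1/g$ and the other groups have potential $0$.
\end{proof}

\section{Analysis of k-means++ for our instance}

Consider the Markov chain that starts at $(n,0)$ and moves from $(i,j)$ to $(i-1,j)$ or to $(i,j+1)$, with probabilities proportional to $iT$ and $2(1-j/g)$ respectively. After $n$ steps its two coordinates are equal. Let $j^*$ be their common value.

\begin{lemma}\label{lem:reduce}
As $M\to\infty$ with $k$ and $\alpha$ fixed, the probability of an $\alpha$-approximation on $X_M$ is at most $\pr[j^*\le m]+o(1)$.
\end{lemma}
\begin{proof}
With probability tending to $1$ the first center is the origin. From then on, an uncovered singleton at $M^i$ is at distance between $M^i-M^{i-1}$ and $M^i$ from the centers, so its potential tends to $T$. A pair containing no center has potential tending to infinity. A pair containing one center has potential $2/g$, and a pair containing two has potential $0$.

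Hence, with probability tending to $1$, the next $g$ centers fall one in each pair. During the remaining $n$ iterations, let $i$ count the uncovered singletons and $j$ the pairs with two centers. The transition probabilities of $(i,j)$ converge to those of the chain, and the final potential converges to $2+j(T-2/g)$. By (\ref{eq:T}) this exceeds $2+2\beta=\alpha$ when $j>m$. Lemma~\ref{lem:opt} completes the proof.
\end{proof}

\begin{lemma}\label{lem:chain}
$\pr[j^*\le m]\le e^{-(1-o(1))\Lambda}$.
\end{lemma}
\begin{proof}
If $j^*\le m$, the chain reaches $i=m$ while $j\le m$. As long as $j\le m$, the step that increases $j$ has weight at least $h=2(1-m/g)$. Therefore $\pr[j^*\le m]\le\pr[\sum_{i=m+1}^nY_i\le m]$, where the $Y_i$ are independent geometric variables on $\{0,1,\dots\}$ with means $\mu_i=h/(iT)$.

By (\ref{eq:T}) we have $(1-o(1/\beta))\,m/\beta\le h/T\le2m/\beta$. Also $\sum_{i=m+1}^n1/i\ge\ln\frac{n+1}{m+1}=\beta+2-o(1)$. Thus
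\[
\sum_i\mu_i\ge m\Big(1+\frac{2-o(1)}\beta\Big),\qquad\sum_i\mu_i^2\le\frac{4m}{\beta^2}.
\]
Let $y=2/\beta$. Since $\ex[(1-y)^{Y_i}]=1/(1+\mu_iy)$, Markov's inequality gives
\begin{align*}
\ln\pr\Big[\sum_iY_i\le m\Big]&\le-m\ln(1-y)-\sum_i\ln(1+\mu_iy)\\
&\le m\Big(y+\frac{y^2}2+O(y^3)\Big)-y\sum_i\mu_i+\frac{y^2}2\sum_i\mu_i^2\le-(2-o(1))\frac m{\beta^2}.
\end{align*}
Finally, $2m/\beta^2=(1+o(1))\Lambda$.
\end{proof}

\section{Analysis of k-means++ for an arbitrary instance}

Fix any instance, scaled so that $\Phi^*=1$, and an optimal partition into $k$ clusters. For a cluster $P$ with centroid $\mu$ let $w_P=\Phi_{\{\mu\}}(P)$, so that $\sum_Pw_P=1$. We use the identity $\Phi_{\{x\}}(P)=w_P+|P|\,\|x-\mu\|^2$, and we write $a_+=\max(a,0)$.

\subsection{A single cluster}
Fix a cluster $P$ and a nonempty set $C$ of centers. Abbreviate $w=w_P$, $q(x)=D(x,C)$, $\phi=\Phi_C(P)$ and $\phi_x=\Phi_{C\cup\{x\}}(P)$. Sums range over $P$ unless stated otherwise.

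\begin{lemma}[\cite{mrs20,r26}]\label{lem:reset}
$\sum_xq(x)\phi_x\le5w\phi$, and $\sum_xq(x)\phi_x\le\phi^2/2+w\phi$.
\end{lemma}
\begin{proof}
The first bound is Lemma 4.1 of \cite{mrs20}. The second appears in \cite{r26} and has a short proof. If $q(x)\ge q(y)$ and $d=\|x-y\|^2$, then $q(x)\min(q(y),d)+q(y)\min(q(x),d)\le q(x)q(y)+q(y)d$. Hence
\[
\sum_xq(x)\phi_x\le\frac{\phi^2}2+\frac12\sum_{x,y}\min(q(x),q(y))\,\|x-y\|^2 .
\]
Every $A\subseteq P$ satisfies $\sum_{x,y\in A}\|x-y\|^2\le2|A|w$. Integrating this over the sets $A=\{x:q(x)>r\}$, $r>0$, bounds the last sum by $2w\phi$.
\end{proof}

Let $\Delta_x=\Phi_{\{x\}}(P)-2w$. Then $\Delta_x\ge-w$ and $\sum_x\Delta_x=0$. Following \cite{r26}, call $S=\{x\in P:\Delta_x\le0\}$ the set of {\em inside} points. For $x\notin S$ let $R_x=\sum_{y\in S}\|x-y\|^2>0$. For $h\ge0$ define
\[
\gamma_h(x)=\begin{cases}h\Delta_x,&x\in S,\\ \min\{1,\ \Delta_x(1-e^{-hR_x})/R_x\},&x\notin S.\end{cases}
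\]
Note that $-hw\le\gamma_h(x)\le1$. We will use $2wh+\gamma_h(x)$ as an estimate of the number of centers that $P$ wastes in time $h$, once $x$ is a center. The next two lemmas justify this. The case $\xi=0$ of the first is a continuous-time form of the argument of \cite{r26}.

\begin{lemma}\label{lem:static}
For $h\ge0$ and $0\le\xi\le1/10$, $\ \sum_xq(x)\gamma_h(x)\le2(1-\xi)w+\xi^2hw\phi$.
\end{lemma}
\begin{proof}
We first show that for $v>0$,
\begin{equation}\label{eq:scalar}
\frac1{1-e^{-v}}\ge\frac1{(1+\xi^2)v}+\frac1{2(1-\xi)} .
\end{equation}
Consecutive nonzero Taylor coefficients of $\sinh^2z$ have ratio at most $1/3$, so $1/\sinh^2z\ge1/z^2-1/3$. With $c=1/(1+\xi^2)$, this and the Cauchy--Schwarz inequality give
\[
\frac1{1-e^{-v}}-\frac12=\frac12\coth\frac v2\ge\sqrt{\frac1{v^2}+\frac16}\ge\frac cv+\sqrt{\frac{1-c^2}6}.
\]
Since $1-c^2\ge1.97\xi^2$, the last root is at least $5\xi/9\ge\xi/(2(1-\xi))$. This proves (\ref{eq:scalar}).

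Let $B=\sum_{y\in S}|\Delta_y|=\sum_{x\notin S}\Delta_x$. If $B=0$ or $h=0$ then $\gamma_h\equiv0$, so assume both are positive. For $x\notin S$ put $a_1=(1+\xi^2)h\Delta_x$ and $a_2=2(1-\xi)\Delta_x/R_x$. By (\ref{eq:scalar}), $1/\gamma_h(x)\ge1/a_1+1/a_2$. For every $y\in S$ we have $\sqrt{q(x)}\le\sqrt{q(y)}+\|x-y\|$, so Cauchy--Schwarz gives
\[
q(x)\gamma_h(x)\le a_1q(y)+a_2\|x-y\|^2 .
\]
Average over $y\in S$ with weights $|\Delta_y|/B$, use $|\Delta_y|\le w$ in the second term, and sum over $x\notin S$:
\[
\sum_{x\notin S}q(x)\gamma_h(x)\le(1+\xi^2)h\sum_{y\in S}|\Delta_y|q(y)+2(1-\xi)w .
\]
The inside points contribute $-h\sum_{y\in S}|\Delta_y|q(y)$, and $\sum_{y\in S}|\Delta_y|q(y)\le w\phi$.
\end{proof}

\begin{lemma}\label{lem:dynamic}
Suppose $P$ is covered, and let $\Psi(h)=\min_{c\in C\cap P}\gamma_h(c)$. For almost every $h>0$ we have $\Psi'\ge-w$ and
\[
\phi-2w-\Psi'\le\min\Big\{(\phi-2w)_+,\ \sum_xq(x)(\Psi-\gamma_h(x))_+\Big\}.
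\]
\end{lemma}
\begin{proof}
The function $\Psi$ is Lipschitz, and almost everywhere its derivative is that of a minimizing $c$. If $c\in S$, then $\Psi'=\Delta_c\ge-w$ and $\phi\le2w+\Delta_c$, so the left side is at most $0$. Otherwise $\Psi\ge0$ and $\Psi'\ge0$, which gives the first bound in the minimum. For the second there are two cases.

If $\Psi=1$, the sum equals $\phi-\sum_xq(x)\gamma_h(x)$. This is at least $\phi-2w$ by Lemma~\ref{lem:static} with $\xi=0$.

If $\Psi<1$, then $\Psi'=\Delta_c-R_c\Psi$. Let $R=\sum_{y\in S}q(y)\le R_c$. Serving $P\setminus S$ from $c$ shows that $\phi\le2w+\Delta_c-R_c+R$. Therefore
\[
\phi-2w-\Psi'\le\Psi R-(1-\Psi)(R_c-R)\le\Psi R .
\]
The inside points alone contribute at least $\Psi R$ to the sum.
\end{proof}

\subsection{The process in continuous time}
At time $0$ a uniformly random point becomes a center. Afterwards each point $x$ becomes a center at rate $D(x,C_t)$, where $C_t$ is the current set of centers. The first $k$ centers have the law of k-means++. Let $t^*$ be the time at which the $k$th appears. The process continues after $t^*$.

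We will also modify this process. A {\em control} is a predictable process $\theta(t)\in[0,1]$ by which we multiply the rates of all points in covered clusters. The algorithm itself is the control $\theta\equiv1$. The lemmas of this subsection hold under every control.

Let $s_P\in[0,\infty]$ be the time at which $P$ is covered, and let $\phi_P(t)=\Phi_{C_t}(P)$, which is non-increasing. At time $t$, let $u(t)$ be the number of uncovered clusters and $W(t)$ the number of wasted centers. Let $U(t)$ and $H(t)$ be the total potentials of the uncovered and the covered clusters. Then $u(t^*)=W(t^*)$, and $W$ has compensator $I(t)=\int_0^t\theta(s)H(s)\,ds$. Our error terms are expressed through
\[
V=2+\sum_{P:\,s_P<\infty}\phi_P(s_P)+\sum_Pw_P\left(2\int_0^{s_P}\phi_P\,dt+\int_{s_P}^\infty\theta\,(\phi_P-2w_P)_+\,dt\right).
\]
Note that $H(t)\le V$ for all $t$.

\begin{lemma}\label{lem:V}
$\ex[V]\le15$. Moreover, given the history up to a stopping time $\sigma$, the expectation of $\sum_{\sigma<s_P<\infty}\phi_P(s_P)$ is at most $5\sum_{s_P>\sigma}w_P$.
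\end{lemma}
\begin{proof}
Given the past and the event that $P$ is covered now, the expectation of $\phi_P(s_P)$ is at most $5w_P$ by Lemma~\ref{lem:reset}. For the first center it is $2w_P$. This proves the second claim and bounds the expectation of the first sum in $V$ by $5$. Next, $\ex\int_0^{s_P}\phi_P\,dt=\pr[0<s_P<\infty]\le1$.

It remains to bound the expectation of the last integral by $6$ when $w=w_P>0$. The quantity $\min(\phi_P/w,6)$ is non-increasing and lies in $[0,6]$. Let $P$ be covered, with potential $\phi$. By Lemma~\ref{lem:reset}, this quantity has expected rate of decrease at least $\theta(6\phi-5\phi)$ if $\phi>6w$, and at least $\theta\phi(\phi-2w)/(2w)$ if $2w<\phi\le6w$. Both rates are at least $\theta(\phi-2w)$, which gives the bound.
\end{proof}

The next lemma is Observation 1. The term with $\xi$ on the left says that fewer centers are wasted when clusters with large $w_P$ are covered late.

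\begin{lemma}\label{lem:waste}
Let $t\ge1$, $z>0$ and $0\le\xi\le1/10$. Let $\vartheta:[0,t]\to[1-\xi/2,1]$ be a deterministic step function. The probability that $\theta\le\vartheta$ on $[0,t]$ and
\[
\max\{I(t),W(t)\}+\xi\sum_Pw_P\min(s_P,t)>2\int_0^t\vartheta+\xi^2t+3\sqrt t\,(V+z)
\]
is at most $2e^{-z}$.
\end{lemma}
\begin{proof}
Replacing $\theta$ by $\min(\theta,\vartheta)$ on $[0,t]$ does not affect the paths in question, so assume $\theta\le\vartheta$. Put $h(s)=\int_s^t\vartheta$ and $\lambda=t^{-1/2}\le1$. Let $\Psi_P(s)=\xi^2h(s)w_P$ while $P$ is uncovered, and $\Psi_P(s)=\min_{c\in C_s\cap P}\gamma_{h(s)}(c)$ afterwards. Define
\[
Y(s)=I(s)-2\int_0^s\vartheta+\xi\sum_Pw_P\min(s_P,s)+\sum_P\Psi_P(s).
\]
Then $Y(0)\le1+\xi^2t$, and $\Psi_P(t)=0$ for all $P$. A new center $x\in P$ changes only $\Psi_P$, by an amount $J_x$. So the drift of $e^{\lambda Y}$, divided by $e^{\lambda Y}$, is a sum of terms $G_P$, one for each cluster. We bound them in the notation of the previous subsection.

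{\em Covered clusters.} Put $f=\phi-2w-\Psi'$. Since $2w+\Psi'\ge0$ and $\theta\le\vartheta$, the continuous part of the drift of $Y$ due to $P$ is $\theta\phi-\vartheta(2w+\Psi')\le\theta f$. The jumps satisfy $-K\le J_x\le0$ with $K=1+tw$, and so $1-e^{\lambda J_x}\ge\lambda|J_x|/(1+\lambda K)$. Lemma~\ref{lem:dynamic} gives $\sum_xq(x)|J_x|\ge f_+$ and $f_+\le(\phi-2w)_+$. Therefore
\[
G_P\le\lambda\theta\Big(f-\frac{f_+}{1+\lambda K}\Big)\le\lambda^2(1+tw)\,\theta\,(\phi-2w)_+ .
\]

{\em Uncovered clusters.} The continuous part is at most $-2w\vartheta+\xi w\le-2(1-\xi)w$. The jumps $J_x=\gamma_h(x)-\xi^2hw$ lie in $[-K,1]$, now with $K=2tw$. Lemma~\ref{lem:static} gives $\sum_xq(x)J_x\le2(1-\xi)w$. Bound $e^{\lambda J}-1$ on $[-K,1]$ by its chord. Since $e^\lambda-1\le\lambda+\lambda^2$ and $-\lambda K\le e^{-\lambda K}-1\le-\lambda K+\lambda^2K^2/2$, the chord has slope in $[0,\lambda+\lambda^2]$ and value at most $\lambda^2K$ at $0$. Therefore
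\[
G_P\le-2\lambda(1-\xi)w+2(\lambda+\lambda^2)(1-\xi)w+\lambda^2K\phi\le\lambda^2(2w+2tw\phi).
\]

Together these bounds give $\int_0^t\sum_PG_P\,ds\le\lambda^2tV$. The process $\exp(\lambda Y(s)-\lambda Y(0)-\int_0^s\sum_PG_P)$ is a nonnegative local martingale starting at $1$. So, except with probability $e^{-z}$,
\[
Y(t)\le1+\xi^2t+\sqrt t\,(V+z).
\]
In the same way, $\exp(\lambda W-(e^\lambda-1)I)$ is a nonnegative local martingale, and $I(t)\le tV$. So $W(t)\le I(t)+\sqrt t\,(V+z)$ except with probability $e^{-z}$. The lemma follows from these two bounds.
\end{proof}

We turn to the uncovered clusters. In the next two lemmas $\sigma$ is a stopping time, $u_0=u(\sigma)$, and probabilities are conditional on the history up to $\sigma<\infty$.

\begin{lemma}\label{lem:uncovered}
Let $L\ge1$ and $u_0\ge L^3$. With probability at least $1-2/L$, for all $t\ge\sigma$ with $u(t)\ge1$,
\[
(t-\sigma)\,U(t)\le u(t)\Big(\ln\frac{u_0}{u(t)}+\frac1L\Big)+L^4 .
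\]
\end{lemma}
\begin{proof}
Let $c=\ln(u_0/L^3)$. For $P$ uncovered at time $\sigma$ let $A_P(t)=\int_\sigma^{\min(t,s_P)}\phi_P$. Let $Z_P$ be the process $e^{A_P(t)}\mathbf 1\{t<s_P\}$, stopped when $A_P$ reaches $c$. It is a martingale with values in $[0,e^c]$ that starts at $1$, so its second moment is at most $e^c$. These martingales have finite variation and no common jumps, so they are orthogonal. By Kolmogorov's inequality, $\sum_PZ_P$ always stays below $u_0(1+1/L)$, except with probability $u_0e^cL^2/u_0^2=1/L$.

The expectation of $(A_P(\infty)-c)_+$ is the probability that $P$ is covered after $A_P$ has reached $c$, which is at most $e^{-c}$. So $\sum_P(A_P(\infty)-c)_+\le L^4$ except with probability $1/L$.

If $P$ is uncovered at time $t$, then monotonicity of $\phi_P$ gives
\[
(t-\sigma)\phi_P(t)\le A_P(t)\le\ln Z_P(t)+(A_P(\infty)-c)_+ .
\]
Sum over these $u(t)$ clusters and use the concavity of the logarithm.
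\end{proof}

\begin{lemma}\label{lem:survive}
Let $u_0\ge1$, let $d\ge0$ be known at time $\sigma$, and put $N=u_0\exp(-d\,U(\sigma)/u_0)$. Then $u(\sigma+d)\ge N/2$ with probability at least $1-4/N$.
\end{lemma}
\begin{proof}
After time $\sigma$, an uncovered cluster $P$ is hit at rate at most $\phi_P(\sigma)$. By thinning, $u(\sigma+d)$ dominates a sum of independent indicators with means $e^{-d\phi_P(\sigma)}$. The sum has mean at least $N$ by convexity, and its variance is at most its mean. Apply Chebyshev's inequality.
\end{proof}

\subsection{Definitions and inequalities}
Assume from now on that $k\ge\alpha^{2+\eps}e^{\alpha/2}$, so that $\Lambda\ge\alpha^\eps$. Put
\[
L=\ln\alpha,\qquad b=\beta/L,\qquad t_0=\tfrac12ke^{-\beta},\qquad t_1=\Lambda/L^2,
\]
and let $\mathcal G=\{t_1(1+\alpha^{-2})^j:j=0,1,\dots\}\cap[t_1,3k]$. Every fixed power of $L$ is $o(t_1)$ and $o(b)$. We also have
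\begin{equation}\label{eq:params}
\Lambda=(4+o(1))\frac{t_0}{e^2\beta^2},\qquad\ln\frac{t_0}{t_1}=O(L),\qquad|\mathcal G|=O(\alpha^3).
\end{equation}

Let $\rho$ be the first time at which $u\le ke^{-b}$. Our prediction $\tau$ of the finishing time is the least element of $\mathcal G\cap[L\rho,k]$, if there is one. In that case put
\[
\eta=\min\left\{\frac1L,\sqrt{\frac{(1+\eps)\Lambda}\tau}\right\},\qquad\xi=2\eta+\alpha^{-2/3},\qquad\Omega=\sum_{P:\,s_P>\tau/L}w_P,
\]
and let $\mathcal T$ be the interval $\big(\max(t_1,\tau/L),\,(1+\eps)\tau\big]$. If there is no such element, let $\mathcal T$ be empty. We use the control
\[
\theta(t)=\begin{cases}0,&t\le t_1,\\1-\eta,&t\in\mathcal T,\\1,&\text{otherwise.}\end{cases}
\]
It is predictable because $\tau$ is known at time $\rho\le\tau/L$. Let $\mathbf Q$ be the law of the process under this control, and $\mathbf P$ its law under $\theta\equiv1$.

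\subsection{Analysis of the controlled process}

\begin{lemma}\label{lem:events}
With $\mathbf Q$-probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(E1)] $V\le L$, and hence $H(t)\le L$ for all $t$.
\item[(E2)] $\max\{I(t),W(t)\}\le2t(1+o(1/L))$ for all $t\in[t_1,2k]$.
\item[(E3)] For all $t\in\mathcal T$, $\ W(t)\le2t-2\eta(t-\tau/L)-\xi\Omega\tau/L+\xi^2t+O(L\sqrt t+t/\alpha^2)$.
\item[(E4)] If $\tau$ exists, then $\sum_{\tau/L<s_P<\infty}\phi_P(s_P)\le L\Omega$.
\item[(E5)] The conclusion of Lemma~\ref{lem:uncovered} holds for $\sigma=0$, and for $\sigma=\rho$ if $\rho<\infty$.
\item[(E6)] If $\rho<\infty$, then $u((L-1)\rho)\ge ke^{-\beta+b/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(E1) and (E4) follow from Lemma~\ref{lem:V} and Markov's inequality, and (E5) follows from Lemma~\ref{lem:uncovered}.

Apply Lemma~\ref{lem:waste} with $z=7L$ to every $t\in\mathcal G$. For (E2) take $\vartheta\equiv1$ and $0$ in place of $\xi$. For (E3), apply it once for each possible value of $\tau$, with the corresponding $\xi$, taking $\vartheta=1-\eta$ on $(\tau/L,(1+\eps)\tau]$ and $\vartheta=1$ elsewhere. These $O(\alpha^6)$ applications fail with total probability $O(1/\alpha)$. Since $I$ and $W$ are non-decreasing, rounding $t$ up to the grid adds an error of $O(t/\alpha^2)$.

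For (E6), note that $u(\rho)=\lfloor ke^{-b}\rfloor$. The inequality of Lemma~\ref{lem:uncovered} for $\sigma=0$ and $t=\rho$ gives $\rho\,U(\rho)\le(b+1)u(\rho)$, and this event is known at time $\rho$. On this event apply Lemma~\ref{lem:survive} with $\sigma=\rho$ and $d=(L-2)\rho$. It gives (E6), because
\[
N\ge u(\rho)\,e^{-(L-2)(b+1)}\ge2ke^{-\beta+b/2}\to\infty. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:success}
If (E1)--(E6) hold and $\alpha$ is large enough, then $H(t^*)+U(t^*)\le\alpha$.
\end{lemma}
\begin{proof}
Write $u^*,U^*,H^*$ for the values at time $t^*$, and suppose that $H^*+U^*>\alpha$. By (E1), $U^*>2\beta-L$. So $W(t^*)=u^*\ge1$, which implies $t^*>t_1$. Put $\ell=\ln(k/u^*)$ and $r=u^*/(2t^*)$.

{\em Step 1: the number of uncovered clusters.} By (E5) with $\sigma=0$,
\begin{equation}\label{eq:U}
U^*\le2r(\ell+1/L)+o(1).
\end{equation}
The same event gives $t^*U^*\le k$, so $t^*\le k/\beta$. Then (E2) gives $r\le1+o(1/L)$, and (\ref{eq:U}) gives $\ell\ge\beta-o(b)$. In the other direction, (\ref{eq:U}) gives $u^*(\ell+1)\ge t_1\beta$. By (\ref{eq:params}) this means $e^\ell/(\ell+1)\le e^{\beta+O(L)}$, so $\ell\le\beta+O(L)$. Using (\ref{eq:U}) once more, we conclude that
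\[
\ell=\beta+o(b),\qquad r=1+o(1).
\]

{\em Step 2: the prediction is correct.} Since $\ell>b$, we have $\rho<t^*$. By (E5) with $\sigma=\rho$,
\[
(1-\rho/t^*)\,U^*\le2r(\ell-b+1/L)+o(1)\le2(\beta-b+o(b)).
\]
As $U^*\ge2(\beta-o(b))$ and $b=\beta/L$, it follows that $t^*\le(1+o(1))L\rho$. Also $u^*=ke^{-\beta+o(b)}$, so (E6) gives $t^*>(L-1)\rho$. Together with $t_1<t^*\le k/\beta$, this shows that $\tau$ exists, that $\tau=(1+o(1))t^*$, and that $t^*\in\mathcal T$.

{\em Step 3: the effect of the control.} We have $\xi^2=o(\eta)+o(1/\alpha)$. For either value of the minimum defining $\eta$, we also have $L/\sqrt{t^*}=o(\eta)$. So (E3) gives
\[
r\le1-(1-o(1))\eta-\frac{\xi\Omega}{3L}+o(1/\alpha).
\]
Let $y=\ln(t_0/\tau)$. Then $\ell=\ln(k/(2t^*))-\ln r=\beta+y+o(1)$. Substitute these two estimates in (\ref{eq:U}), and use $\ell=(1+o(1))\beta$, $\xi\beta/(4L)\ge L$ and $U^*>2\beta+2-H^*$. The result is
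\begin{equation}\label{eq:key}
(1-o(1))\,\eta\beta+L\Omega<y+\frac{H^*-2}2+o(1).
\end{equation}
The right side is at most $O(L)$. Hence $\eta<1/L$, and (\ref{eq:params}) gives
\begin{equation}\label{eq:eta}
\eta\beta=(2+o(1))\sqrt{1+\eps}\;e^{y/2-1}.
\end{equation}
In particular $t_0/\tau=e^y=O(L^2)$, so $\tau/L>t_1$.

{\em Step 4: the covered clusters.} By the last inequality, $\theta=1-\eta$ throughout $(\tau/L,t^*]$. The clusters covered by time $\tau/L$ have non-increasing potential. By (E2), their potential at time $t^*$ is therefore at most
\[
\frac{I(t^*)}{(1-\eta)(t^*-\tau/L)}\le2+o(1).
\]
With (E4) we get $H^*\le2+o(1)+L\Omega$. Now (\ref{eq:key}) and (\ref{eq:eta}) give $2ce^{y/2-1}<y+o(1)$ for some $c=(1+o(1))\sqrt{1+\eps}$. But $e^{x-1}\ge x$ for all $x$, so
\[
2ce^{y/2-1}\ge y+2\ln c=y+\ln(1+\eps)-o(1).
\]
This is a contradiction.
\end{proof}

It remains to compare the controlled process with the algorithm.

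\begin{lemma}\label{lem:density}
With $\mathbf Q$-probability $1-o(1)$, $\ \ln\frac{d\mathbf Q}{d\mathbf P}\le((1+\eps)^2+o(1))\Lambda$.
\end{lemma}
\begin{proof}
The density is $\exp(\int_0^\infty(1-\theta)H\,dt)$ times the product of $\theta(t)$ over the times of the wasted centers. Let $W_{\mathcal T}$ and $I_{\mathcal T}$ be the increments of $W$ and $I$ over $\mathcal T$. Then, $\mathbf Q$-almost surely,
\[
\ln\frac{d\mathbf Q}{d\mathbf P}=\int_0^{t_1}H\,dt+\ln(1-\eta)\,(W_{\mathcal T}-I_{\mathcal T})+\Big(\frac\eta{1-\eta}+\ln(1-\eta)\Big)I_{\mathcal T},
\]
where the last two terms are absent if $\mathcal T$ is empty. By (E1) the first term is at most $Lt_1=o(\Lambda)$. The second is a martingale integral, with second moment
\[
\ex_{\mathbf Q}[\ln^2(1-\eta)\,I_{\mathcal T}]\le\ex_{\mathbf Q}[4\eta^2\tau V]=O(\Lambda).
\]
So it is at most $\Lambda^{2/3}$ with probability $1-o(1)$. By (E2) the third term is at most
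\[
(1+o(1))\,\frac{\eta^2}2\cdot2(1+\eps)\tau\le((1+\eps)^2+o(1))\Lambda.\qedhere
\]
\end{proof}

Both parts of the main theorem now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), combine Lemmas~\ref{lem:reduce} and~\ref{lem:chain}, choosing $\alpha_0$ large and then $M$ large.

For (b), Lemmas~\ref{lem:events}, \ref{lem:success} and~\ref{lem:density} give an event of $\mathbf Q$-probability $1-o(1)$ on which the first $k$ centers are an $\alpha$-approximation and $d\mathbf Q/d\mathbf P\le\exp(((1+\eps)^2+o(1))\Lambda)$. For large $\alpha$ this event has $\mathbf P$-probability at least $e^{-(1+4\eps)\Lambda}$. Apply this with $\eps/4$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is the theorem with $\alpha=\delta\ln k$. For (ii), let $\alpha=2\ln k-6\ln\ln k-2\ln(ec/2)+a$ with $a$ fixed. Then $\Lambda=(ce^{-a/2}+o(1))\ln k$, and both parts of the theorem apply. The claim follows because $p_k$ is non-decreasing in $\alpha$.

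In (iii), the bound $p_k(\alpha)\le e^{-\Omega(k)}$ follows from part (a) of the theorem and monotonicity. The reverse bound is the argument of \cite{adk09}, which we include for completeness. We may assume $\alpha=2+2\eps$ with $0<\eps\le1$, and $\Phi^*=1$. Call a cluster $P$ {\em cheap} if $\Phi_C(P)\le(2+\eps)w_P$. Call $x\in P$ {\em good} if $|P|\,\|x-\mu\|^2\le(1+\eps/2)w_P$. At least an $\eps/3$ fraction of each cluster is good, and choosing a good point makes its cluster cheap.

While $\Phi_C(X)>\alpha$, the clusters that are not cheap carry at least an $\eps/4$ fraction of the potential. For such a cluster, $\Phi_C(P)\le w_P+|P|D(\mu,C)$ implies $|P|D(\mu,C)>(1+\eps)w_P$. It follows that $\Phi_C(P)\le2|P|D(\mu,C)$, and that $D(x,C)\ge(\eps/8)^2D(\mu,C)$ for every good $x$. The first center is good with probability at least $\eps/3$. Each later center makes a new cluster cheap with probability at least $\eps^4/1536$, unless the potential is already at most $\alpha$. Hence $p_k(\alpha)\ge(\eps^4/1536)^k$.
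\end{proof}

\begin{thebibliography}{9}

\bibitem{adk09}
A.~Aggarwal, A.~Deshpande, and R.~Kannan.
\newblock Adaptive sampling for k-means clustering.
\newblock In {\em APPROX/RANDOM}, LNCS 5687, pages 15--28, 2009.

\bibitem{av07}
D.~Arthur and S.~Vassilvitskii.
\newblock k-means++: the advantages of careful seeding.
\newblock In {\em SODA}, pages 1027--1035, 2007.

\bibitem{bja}
A.~Bhattacharya, R.~Jaiswal, and N.~Ailon.
\newblock A tight lower bound instance for k-means++ in constant dimension.
\newblock arXiv:1401.2912, 2014. Journal version: Tight lower bound instances for k-means++ in two dimensions, {\em Theoretical Computer Science}, 2016.

\bibitem{br13}
T.~Brunsch and H.~R\"oglin.
\newblock A bad instance for k-means++.
\newblock {\em Theoretical Computer Science}, 505:19--26, 2013.

\bibitem{jjy13}
R.~Jaiswal, P.~Jain, and S.~Yadav.
\newblock A bad 2-dimensional instance for k-means++.
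\newblock arXiv:1306.4207, 2013.

\bibitem{jks14}
R.~Jaiswal, A.~Kumar, and S.~Sen.
\newblock A simple $D^2$-sampling based PTAS for k-means and other clustering problems.
\newblock {\em Algorithmica}, 2014. arXiv:1201.4206.

\bibitem{kn26}
H.~Kaplan and D.~Naori.
\newblock Tight bounds for k-median++ and improved bounds for k-means++.
\newblock arXiv:2611.18544, 2026.

\bibitem{mrs20}
K.~Makarychev, A.~Reddy, and L.~Shan.
\newblock Improved guarantees for k-means++ and k-means++ parallel.
\newblock In {\em NeurIPS}, 2020. arXiv:2010.14487.

\bibitem{r26}
A.~Reddy.
\newblock The exact approximation ratio of k-means++.
\newblock arXiv:2611.14573, 2026.

\end{thebibliography}
\end{document}
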